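\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{fact}{Fact}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\tp}{^{\mathsf T}}
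\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Wloc}{W^{1,1}_{\mathrm{loc}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The optimal van Trees inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest lower bound on a Bayes risk that can be drawn from the prior and the Fisher information of the model. The bound is a supremum over test functions. It holds in every dimension and for every lower semicontinuous loss, and it is attained. The prior density needs no smoothness and no boundary condition, and our condition on the model is both necessary and sufficient. The inequalities of Gassiat and Stoltz follow, under weaker assumptions. For the quadratic loss, the new bound strictly improves on the weighted, augmented and optimal-bias versions of the van Trees inequality. In dimension one, we prove this for the minimax risk over any bounded interval with constant information. In higher dimensions, we compute the bound to second order and find an explicit term that all these versions miss.
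\end{abstract}

\section{Introduction}

The van Trees inequality (\citealp{vT68}; \citealp{GL95}) turns two inputs, a prior and a Fisher information, into a lower bound on the Bayes risk of every estimator. \citet{GS24} proved it without pointwise regularity of the densities. They assume a dominated model that is differentiable in quadratic mean, almost everywhere in dimension one and everywhere along the canonical directions in higher dimensions. Their prior has finite Fisher information and vanishes at the boundary.

Better bounds can be obtained from the same two inputs. \citet{BS80}, \citet{BMZ87} and \citet{GL95} insert a weight, and \citet{Ts20} finds the best weight. The augmented inequality of \citet{Yo26} is a weighted bound that allows priors not vanishing at the boundary. \citet{YW71} and \citet{BE09} integrate the biased Cram\'er--Rao bound and minimize over the bias; see also \citet{BG90}. \citet{TK24} treat nonsmooth targets, and \citet{CO24} treat power losses through the entropy inequality of \citet{Ef79}. These works leave open how large a bound based on the two inputs can be.

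We answer this question (Section~\ref{sec:statement}). Given a prior, a loss and a matrix-valued function $J$, we give a lower bound on the Bayes risk in all models with information at most $J$, and we show that one of these models attains it. We compare it to earlier results (Section~\ref{sec:comparison}), prove it by convex duality (Section~\ref{sec:proof}), and recover the inequalities of \citet{GS24} together with a sharp version for the absolute loss (Section~\ref{sec:classic}).

The remaining sections show that the optimal bound is not one of the known bounds in disguise. In dimension one (Section~\ref{sec:dim1}), it gives a strictly larger minimax bound on every bounded interval. In higher dimensions (Section~\ref{sec:multi}), the gain is explicit, and it has the same order as the contribution of the information of the prior.

\section{General version}

Let $\Theta$ be an open subset of $\R^p$. A model is a family $\cP=(\P_\theta)_{\theta\in\Theta}$ of probability measures on some measurable space $\cX$ such that $\theta\mapsto\P_\theta(A)$ is measurable for every event $A$. We write $\gamma_T(\theta)=\E_\theta[T]$, $u\otimes v=uv\tp$, and $\preccurlyeq$ for the order on symmetric matrices. The gradient of a map $\Theta\to\R^s$ is a $p\times s$ matrix, and the divergence of a $p\times s$ field is taken column by column.

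A statistic $S$ is \emph{simple} if it takes finitely many values $a_1,\ldots,a_N$. We then let $p_j(\theta)=\P_\theta(S=a_j)$. If the $p_j$ belong to the Sobolev space $\Wloc(\Theta)$, then $\nabla p_j=0$ almost everywhere on $\{p_j=0\}$, and the Fisher information of $S$ is
\[
\cI_S=\sum_{j\,:\,p_j>0}\frac{\nabla p_j\otimes\nabla p_j}{p_j}\,.
\]

\begin{definition}[Information at most $J$]\label{def:info}
Let $J$ be a locally integrable function from $\Theta$ to the positive semi-definite $p\times p$ matrices. A model has information at most $J$ if, for every simple statistic $S$, the $p_j$ belong to $\Wloc(\Theta)$ and $\cI_S\preccurlyeq J$ almost everywhere.
\end{definition}

In such a model, every bounded real statistic $T$ satisfies $\gamma_T\in\Wloc(\Theta)$ and
\begin{equation}\label{eq:CR}
\nabla\gamma_T\otimes\nabla\gamma_T\preccurlyeq\Var_\theta(T)\,J\qquad\text{almost everywhere.}
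\end{equation}
For simple $T$, this follows from $\sum_j\nabla p_j=0$ and the Cauchy--Schwarz inequality. The general case follows by uniform approximation.

\subsection{Statement}\label{sec:statement}

\begin{assumption}[ensuring that the risk is defined]\label{ass:def}
The prior $\Q$ has a Lebesgue density $q$ on $\Theta$. The action space $\cA$ is a compact metric space. The loss $L:\Theta\times\cA\to[0,+\infty]$ is Borel, and lower semicontinuous in its second argument.
\end{assumption}

We agree that $0\cdot\infty=0$. The \emph{quadratic loss} $L(\theta,a)=\norm{a-\psi(\theta)}^2$, for a Borel target $\psi:\Theta\to\R^s$, is covered by taking $\cA=\R^s\cup\{\infty\}$ and $L(\theta,\infty)=+\infty$. The added action plays no role, since replacing it by $0$ never increases the loss.

\begin{definition}[Test pair]\label{def:test}
A test pair $(w,\Lambda)$ consists of
\begin{itemize}
\item a function $w:\Theta\times\cA\to\R^p$ that is jointly continuous, as are its first derivatives in $\theta$, and that vanishes for $\theta$ outside a compact subset of $\Theta$;
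\item a continuous function $\Lambda$ from $\Theta$ to the positive definite matrices, with $\int_\Theta\Tr(\Lambda J)\,\d\theta<+\infty$.
\end{itemize}
We associate with it the continuous, compactly supported function
\[
H_{w,\Lambda}(\theta,a)=2\dv_\theta w(\theta,a)+w(\theta,a)\tp\Lambda(\theta)^{-1}w(\theta,a)\,.
\]
\end{definition}

The optimal van Trees inequality reads
\begin{equation}\label{eq:vTopt}\tag{vT$^\star$}
\int_\Theta\E_\theta\bigl[L(\theta,S)\bigr]\,\d\Q(\theta)\;\geq\;V(\Q,J)\,,
\end{equation}
where
\[
V(\Q,J)=\sup_{(w,\Lambda)}\int_\Theta\Bigl(\min_{a\in\cA}\bigl\{q(\theta)L(\theta,a)-H_{w,\Lambda}(\theta,a)\bigr\}-\Tr\bigl(\Lambda(\theta)J(\theta)\bigr)\Bigr)\d\theta\,.
\]
The minimum is a Lebesgue-measurable function of $\theta$, by the measurable projection theorem. Each test pair gives a lower bound of its own.

\begin{theorem}\label{th:main}
Let $J$ be as in Definition~\ref{def:info}. Under Assumption~\ref{ass:def}, the following hold.
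\begin{enumerate}
\item[(i)] Inequality \eqref{eq:vTopt} holds for every model with information at most $J$ and every statistic $S:\cX\to\cA$.
\item[(ii)] Equality holds for one such model and one statistic. Likewise, the minimum of $\esssup_\theta\E_\theta[L(\theta,S)]$ over these models and statistics exists and equals $\sup_\Q V(\Q,J)$.
\item[(iii)] Conversely, let $q>0$ almost everywhere. A model that satisfies \eqref{eq:vTopt} for all finite action spaces, all losses and all statistics has information at most $J$.
\item[(iv)] Let $J$ be $C^\infty$ and positive definite. Let $L$ be either bounded and continuous in $a$, or quadratic with $\norm{\psi}\in\mathbb{L}^2(\Q)$. Then $V(\Q,J)$ is also the infimum of the Bayes risk over the dominated models that have positive $C^\infty$ densities, are differentiable in quadratic mean everywhere, and have Fisher information equal to $J$.
\end{enumerate}
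\end{theorem}

Part (iv) shows that classic regularity assumptions cannot lead to a better bound. Bounds that use more than the Fisher information, such as the Hellinger bounds of \citet{TK24}, may of course do better for a given model.

\subsection{Comparison to earlier assumptions and bounds}\label{sec:comparison}

\paragraph{Assumptions.}
Consider the setting of Theorem~4 or Theorem~12 of \citet{GS24}. There, $q$ is continuous, so we may replace $\Theta$ by the open set $\Theta\cap\{q>0\}$. On this set, the Fisher information $\cI_\cP$ is locally integrable, because it is $\Q$--integrable. Let $S$ be simple. The $p_j$ are locally absolutely continuous along almost every line parallel to an axis: this is assumed in their Theorem~4 and proved in their Section~3.3.1. By their Lemma~6, almost everywhere,
\[
\nabla p_j(\theta)=2\int_{\{S=a_j\}}\dot\xi_\theta\,\xi_\theta\,\d\mu\,,
\]
where $\xi_\theta$ is the square root of the $\mu$--density of $\P_\theta$ and $\dot\xi_\theta$ is its $\mathbb{L}^2(\mu)$--derivative. Hence $(u\cdot\nabla p_j)^2\leq4p_j\int_{\{S=a_j\}}(u\cdot\dot\xi_\theta)^2\,\d\mu$ for all $u\in\R^p$. Dividing by $p_j$ and summing over $j$ gives the following.

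\begin{fact}
Under the assumptions of either theorem of \citet{GS24}, the model has information at most $\cI_\cP$ on $\Theta\cap\{q>0\}$.
\end{fact}

For $p\geq2$, Definition~\ref{def:info} covers more models. For instance, $\cN(F(\theta),1)$ has information at most $\nabla F\otimes\nabla F$ for every $F\in W^{1,2}_{\mathrm{loc}}(\Theta)$. Such an $F$ may be $|\theta_1-\theta_2|$, or a function that is unbounded on every open set.

\paragraph{Bounds.}
Take the quadratic loss with $\norm{\psi}\in\mathbb{L}^2(\Q)$, and let $J$ be positive definite. The optimal-bias bound of \citet{YW71} and \citet{BE09} is
\[
O(\Q,J)=\inf_{m\in\Wloc}O_m\,,\qquad\text{where}\quad O_m=\int_\Theta\Bigl(\norm{m-\psi}^2+\Tr\bigl(\nabla m\tp J^{-1}\nabla m\bigr)\Bigr)\d\Q\,.
\]
By \eqref{eq:CR}, a bounded statistic with mean function $m$ has Bayes risk at least $O_m$. Truncating the statistic of Theorem~\ref{th:main}(ii) therefore gives $V\geq O$.

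The weighted bounds of \citet{GL95}, \citet{Ts20} and \citet[Theorem~1]{Yo26} have the form
\begin{equation}\label{eq:weighted}
\Bigl(\int_\Theta\Tr(\alpha\tp\nabla\psi)\,\d\theta\Bigr)^{2}\bigg/\int_\Theta\frac{\Tr(\alpha\tp J\alpha)+\norm{\dv\alpha}^2}{q}\,\d\theta
\end{equation}
for a $p\times s$ field $\alpha$ that vanishes at the boundary. The original van Trees bound corresponds to $\alpha$ proportional to $q$. An integration by parts gives
\[
\int_\Theta\Tr(\alpha\tp\nabla\psi)\,\d\theta=\int_\Theta\Bigl(\Tr(\alpha\tp\nabla m)+(m-\psi)\cdot\dv\alpha\Bigr)\d\theta\,,
\]
so that \eqref{eq:weighted} is at most $O_m$, by the Cauchy--Schwarz inequality. This integration by parts is valid for the functions $m$ used in Sections~\ref{sec:dim1} and~\ref{sec:multi}. The upper bounds on $O$ proved there thus apply to all the weighted bounds as well.

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}

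\subsubsection{Overview of the proof}
We express the information constraint as a family of linear inequalities on the law of $S$, and then apply a minimax theorem. The first step adapts the variational description of the Fisher information of a location model (\citealp[Chapter~4]{Hu81}). The second step resembles the duality with Hamilton--Jacobi subsolutions in dynamic optimal transport (\citealp{BB00}; \citealp{LMS18}). For a fixed model and unbiased estimators, an attainable bound was obtained through duality by \citet{Ba49}. Part (iv) is proved in the appendix.

\begin{lemma}\label{lm:linear}
Let $S:\cX\to\cA$ be a statistic. If the model has information at most $J$, then every test pair satisfies
\begin{equation}\label{eq:linear}
\int_\Theta\E_\theta\bigl[H_{w,\Lambda}(\theta,S)\bigr]\,\d\theta+\int_\Theta\Tr(\Lambda J)\,\d\theta\geq0\,.
\end{equation}
Conversely, if \eqref{eq:linear} holds for every test pair, then the model formed by the laws of $S$ has information at most $J$.
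\end{lemma}

\begin{proof}
Since $H_{w,\Lambda}$ is uniformly continuous with compact support, and $S$ is a uniform limit of simple statistics, it suffices to prove \eqref{eq:linear} for simple $S$. With $w_j=w(\cdot,a_j)$, its left-hand side equals
\[
\int_\Theta\Bigl(\sum_j\bigl(p_j\,w_j\tp\Lambda^{-1}w_j-2\,w_j\cdot\nabla p_j\bigr)+\Tr(\Lambda J)\Bigr)\d\theta\;\geq\;\int_\Theta\Tr\bigl(\Lambda(J-\cI_S)\bigr)\,\d\theta\;\geq\;0\,,
\]
where we completed the squares.

For the converse, fix $u\in\R^p$, a nonnegative $g\in C_c^\infty(\Theta)$ and a continuous $T:\cA\to\R$, which we identify with the statistic $T(S)$. As $J$ is locally integrable, there is a continuous $\chi>0$ with $\int\chi\Tr J\,\d\theta<+\infty$. The test pair
\[
w=g\,T\,u\,,\qquad\Lambda=g\;u\otimes u+\varepsilon\chi\,\Id
\]
satisfies $w\tp\Lambda^{-1}w\leq g\,T^2$. Letting $\varepsilon\to0$ in \eqref{eq:linear} gives
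\[
-2\int_\Theta(u\cdot\nabla g)\,\gamma_T\,\d\theta\leq\int_\Theta g\,\bigl(\gamma_{T^2}+u\tp Ju\bigr)\,\d\theta\,.
\]
This inequality is stable under bounded pointwise limits in $T$, so it holds for all bounded Borel $T$. Applied to $T$ and $-T$, it shows that the distribution $u\cdot\nabla\gamma_T$ lies between two locally integrable functions. Hence $\gamma_T\in\Wloc(\Theta)$, and $2u\cdot\nabla\gamma_T-\gamma_{T^2}\leq u\tp Ju$ almost everywhere.

Now let $(A_j)$ be a finite Borel partition of $\cA$, with probabilities $p_j$, and take $T=\sum_jt_j\mathbf 1_{A_j}$. Almost everywhere, for all rational $u$ and $(t_j)$,
\[
\sum_j\bigl(2t_j\,u\cdot\nabla p_j-t_j^2p_j\bigr)\leq u\tp Ju\,.
\]
The supremum over $(t_j)$ yields $\sum_{j:p_j>0}(u\cdot\nabla p_j)^2/p_j\leq u\tp Ju$, as required.
\end{proof}

\subsubsection{Proof of (i) and (iii)}
For every test pair, write $qL=(qL-H_{w,\Lambda})+H_{w,\Lambda}$. Bound the first term from below by its minimum over $a$, and the integral of the second by \eqref{eq:linear}. This proves (i).

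For (iii), let $S$ be simple, let $\cA$ be its set of values, and fix a test pair. Consider the loss
\[
L(\theta,a)=\frac{1}{q(\theta)}\Bigl(H_{w,\Lambda}(\theta,a)-\min_{b\in\cA}H_{w,\Lambda}(\theta,b)\Bigr).
\]
By \eqref{eq:vTopt}, the Bayes risk is at least the value of this particular pair in the definition of $V$. After cancelling $\int\min_bH_{w,\Lambda}\,\d\theta$, this is \eqref{eq:linear}. Lemma~\ref{lm:linear} then gives $p_j\in\Wloc(\Theta)$ and $\cI_S\preccurlyeq J$.

\subsubsection{Proof of (ii)}
Let $\cK$ be the set of Markov kernels $K=(K_\theta)$ from $\Theta$ to $\cA$, up to Lebesgue-null sets. It is a convex and weak$^*$--compact subset of the dual of $\mathbb{L}^1(\Theta;C(\cA))$; see \citet[Chapter~IV]{Wa72}. We view each $K$ as a model on $\cX=\cA$, with $S$ the identity. Let $\cK_J$ be the set of kernels with information at most $J$. It contains the constant kernels, and it is convex and compact by Lemma~\ref{lm:linear}.

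We use the minimax theorem of \citet{Fa53}: if a real function $F(x,y)$ is convex and lower semicontinuous in $x$ on a compact convex set, and concave in $y$ on a convex set, then $\min_x\sup_yF=\sup_y\min_xF$.

The losses $L_k(\theta,a)=\inf_b\{\min(L(\theta,b),k)+k\operatorname{dist}(a,b)\}$ are bounded, Lebesgue-measurable in $\theta$ and Lipschitz in $a$, and they increase to $L$. The risks $R_k(K,q)=\iint qL_k\,\d K_\theta\,\d\theta$ are thus affine and continuous in $K$. Let
\[
F(K;w,\Lambda)=R_k(K,q)-\iint H_{w,\Lambda}\,\d K_\theta\,\d\theta-\int_\Theta\Tr(\Lambda J)\,\d\theta\,.
\]
The test pairs form a convex cone. The function $F$ is affine and continuous in $K$, and concave in $(w,\Lambda)$ because $w\tp\Lambda^{-1}w$ is jointly convex. Multiplying a pair by $t>0$ multiplies $F-R_k$ by $t$. By Lemma~\ref{lm:linear}, the supremum of $F$ over the pairs therefore equals $R_k(K,q)$ if $K\in\cK_J$, and $+\infty$ otherwise.

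On the other hand, take for $K_\theta$ the Dirac mass at a near-minimizer of $qL_k-H_{w,\Lambda}$, chosen measurably in a countable dense subset of $\cA$. This shows that
\[
\min_{K\in\cK}F(K;w,\Lambda)=\int_\Theta\Bigl(\min_a\bigl\{qL_k-H_{w,\Lambda}\bigr\}-\Tr(\Lambda J)\Bigr)\d\theta\leq V(\Q,J)\,.
\]
The minimax theorem now gives $\min_{\cK_J}R_k(\cdot,q)\leq V(\Q,J)$. The sets $\{K\in\cK_J:R_k(K,q)\leq V(\Q,J)\}$ are thus nonempty, compact and decreasing in $k$. By monotone convergence, any kernel in their intersection has Bayes risk at most $V(\Q,J)$, hence equal to it by (i).

Finally, let $R^\star=\sup_\Q V(\Q,J)$. By (i), the essential supremum of any risk function is at least $R^\star$. The minimax theorem, applied to $R_k$ on the product of $\cK_J$ and the set of densities, shows that the compact sets $\{K\in\cK_J:\sup_qR_k(K,q)\leq R^\star\}$ are nonempty. Any kernel in their intersection has risk at most $R^\star$ almost everywhere. \qed

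\begin{remark}[Priors without a density]
Suppose that $J$ is locally bounded and that $L$ is bounded and continuous. By \eqref{eq:CR}, applied to a countable dense subset of $C(\cA)$, each kernel of $\cK_J$ has a version that is locally Lipschitz in total variation, with constants not depending on the kernel. The risk functions of these versions are uniformly bounded and equicontinuous, so their integrals converge uniformly along any weakly convergent sequence of priors. Hence $V(\cdot,J)$ extends by weak continuity to all priors on $\Theta$. The extension is the infimum of the Bayes risk over the models with information at most $J$ in which $\theta\mapsto\P_\theta(A)$ is continuous for all $A$.
\end{remark}

\subsection{The classic inequality as a consequence}\label{sec:classic}

For $p=s=1$ and the quadratic loss, the formal choice $w=tq\,(a-\psi-tq'/q)$ and $\Lambda=t^2q$ makes $qL-H_{w,\Lambda}$ independent of $a$, and optimizing over $t$ gives the van Trees bound. The improvements in this article come from allowing $w$ to be nonlinear in $a$. As this formal choice is not a test pair, we give a direct proof.

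Following \citet{GL95} and \citet{GS24}, we call a function \emph{nice} if it is locally absolutely continuous along almost every line parallel to an axis. Functions of $\Wloc(\Theta)$ have nice versions.

\begin{definition}[Well-behaved prior]
A prior is well behaved if its density $q$ is nice, if along almost every line parallel to an axis $q$ tends to $0$ at the finite endpoints of the intervals that the line cuts out of $\Theta$, and if $\cI_\Q=\int_{\{q>0\}}(\nabla q\otimes\nabla q)/q\,\d\theta$ is finite.
\end{definition}

The priors of \citet{GS24} are well behaved on $\Theta\cap\{q>0\}$; here, $q$ need not be continuous. In the rest of this subsection, $\Q$ is well behaved, the model has information at most $J$, and
\[
\cM=\cI_\Q+\int_\Theta J\,\d\Q
\]
is finite. The symbol $\E$ refers to the joint law of $\theta\sim\Q$ and the observation. For a simple statistic $S$, we define the scores $\Delta=\nabla p_j/p_j$ on $\{S=a_j\}$ and $\sigma=\Delta+\nabla q/q$. Since $\E_\theta[\Delta]=0$, we have $\E[\sigma\otimes\sigma]\preccurlyeq\cM$.

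\begin{lemma}\label{lm:ibp}
Let $S$ be simple. If each $\varphi(\cdot,a_j)$ is bounded and nice, with a $\Q$--integrable gradient, then $\E[\varphi(\theta,S)\,\sigma]=-\E[\nabla_\theta\varphi(\theta,S)]$.
\end{lemma}

\begin{proof}
We argue line by line, as in the appendix of \citet{GS24}. The function $f_j=\varphi(\cdot,a_j)\,p_j\,q$ is nice and integrable, and its gradient is integrable by the Cauchy--Schwarz inequality. On almost every line parallel to the $i$--th axis, $f_j$ therefore has limits at both ends of each interval cut out of $\Theta$. These limits are zero, by the boundary condition at a finite end and by integrability at an infinite end. Fubini's theorem gives $\int\partial_if_j\,\d\theta=0$. It remains to expand the derivative and sum over $j$.
\end{proof}

With $\varphi=\arctan(u\cdot\theta)$ and $S$ constant, the lemma shows that $u\cdot\nabla q$ cannot vanish almost everywhere for $u\neq0$. Thus $\cI_\Q$ is positive definite.

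\begin{corollary}\label{cor:vT}
Let $\psi$ be nice, with $\norm{\psi}^2$ and $\norm{\nabla\psi}$ both $\Q$--integrable, and let $G=\int\nabla\psi\,\d\Q$. Every statistic with $\E[\norm{S}^2]<+\infty$ satisfies
\[
\E\bigl[(S-\psi(\theta))\otimes(S-\psi(\theta))\bigr]\succcurlyeq G\tp\cM^{-1}G\,.
\]
In particular, $V(\Q,J)\geq\Tr(G\tp\cM^{-1}G)$ for the quadratic loss.
\end{corollary}

\begin{proof}
For simple $S$ and bounded $\psi$, Lemma~\ref{lm:ibp} gives $\E[\sigma\otimes(S-\psi)]=G$. Expanding the second-moment matrix of $S-\psi-G\tp\cM^{-1}\sigma$ proves the inequality. In general, truncate the components of $\psi$ and approximate $S$ in $\mathbb{L}^2$ by simple statistics. The last claim follows from Theorem~\ref{th:main}(ii).
\end{proof}

By the Fact above, this contains Theorems~4 and~12 of \citet{GS24}. The same lemma gives a closed form for other losses.

\begin{corollary}\label{cor:loss}
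For every statistic $S:\cX\to\R^p$, the error $S-\theta$ has a density $g$ on $\R^p$ whose Fisher information satisfies $\cI_g\preccurlyeq\cM$. In particular, for $p=1$,
\[
\E|S-\theta|\geq\frac{4(\lambda/3)^{3/2}}{\sqrt{\cM}}\approx\frac{0.792}{\sqrt{\cM}}\,,
\]
where $\lambda\approx1.0188$ is the smallest eigenvalue of $-\d^2/\d z^2+|z|$ on $\R$. This constant is the best possible.
\end{corollary}

The entropy method of \citet{Ef79} and \citet{CO24} gives the constant $\sqrt{\pi/(2e)}\approx0.760$.

\begin{proof}
Let $Z=S-\theta$ and $\varphi\in C_c^\infty(\R^p)$. For simple $S$, Lemma~\ref{lm:ibp} gives $\E[\nabla\varphi(Z)]=\E[\varphi(Z)\sigma]$, so that
\[
\bigl(u\cdot\E[\nabla\varphi(Z)]\bigr)^2\leq\E\bigl[\varphi(Z)^2\bigr]\,u\tp\cM u\,.
\]
This extends to every $S$ by bounded convergence. By the Riesz representation theorem, the law $\pi$ of $Z$ has distributional gradient $v\pi$, for a function $v$ with $\int v\otimes v\,\d\pi\preccurlyeq\cM$. A finite measure whose gradient is a finite measure has a density, which proves the first claim.

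For $p=1$, rescale $\sqrt g$ in the variational definition of $\lambda$. We get $\E|Z|\geq\lambda t-t^3\cI_g/4$ for all $t>0$, and the best $t$ gives $\E|Z|\geq4(\lambda/3)^{3/2}\cI_g^{-1/2}$. If $\sqrt g$ is the ground state, equality holds at $t=1$, hence also in the optimized bound. The location model with this noise, the estimator equal to the observation, and priors with $\cI_\Q\to0$ show that the constant cannot be increased.
\end{proof}

\section{One-dimensional case: a strict gain on every interval}\label{sec:dim1}

We take $\Theta=(-\tau,\tau)$, $J\equiv1$ and the quadratic loss with $\psi(\theta)=\theta$. Any bounded interval with constant information reduces to this case by an affine change of parameter. Let $R^\star(\tau)=\sup_\Q V(\Q,1)$ be the optimal minimax bound, and let $r(\tau)$ be the unique $r\in(0,1)$ such that
\[
\pi+2\tau=\frac{\pi+2\arcsin\sqrt r}{\sqrt{1-r}}\,.
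\]
The number $r(\tau)$ is the bound obtained by treating the Cram\'er--Rao bound as a differential inequality for the bias; see \citet{BL91} for this method.

\subsection{Statement}

\begin{theorem}\label{th:dim1}
For every $\tau>0$,
\[
\sup_\Q O(\Q,1)\leq r(\tau)<R^\star(\tau)\,.
\]
Moreover, $R^\star(\tau)=\tau^2\cos^2\tau$ for $\tau\leq\pi/4$.
\end{theorem}

Thus no choice of prior and augmentation function in Theorem~1 of \citet{Yo26} reaches the optimal bound. At $\tau=\pi/4$, the original van Trees inequality with its best prior gives $1/17\approx0.059$, the weighted and optimal-bias bounds give at most $r\approx0.229$, and $R^\star=\pi^2/32\approx0.308$. We have no closed form for $R^\star(\tau)$ when $\tau>\pi/4$.

\subsection{Proof of Theorem~\ref{th:dim1}}

Write $r=r(\tau)$ and
\[
\Phi(x)=\int_x^{\sqrt r}\frac{\d y}{1-\sqrt{r-y^2}}\,,\qquad|x|\leq\sqrt r\,.
\]
The substitution $y=\sqrt r\sin t$ shows that the equation defining $r$ reads $\Phi(-\sqrt r)=2\tau$. The function $b_0(\theta)=\Phi^{-1}(\theta+\tau)$ is $C^1$ on $[-\tau,\tau]$ and satisfies $b_0^2+(1+b_0')^2=r$. With $m=\theta+b_0$, we get $O_m=r$ for every prior, which is the first inequality.

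\paragraph{Preparations.}
Consider a model with information at most $1$. We may clip statistics to $[-\tau,\tau]$. For a simple statistic with values $a_j$ in this interval, $\xi=(\sqrt{p_j})_j$ has a version that is a Lipschitz curve on the unit sphere, with speed at most $1/2$. The standard deviation equals
\[
\min_{|c|\leq\tau}\Bigl(\sum_j(a_j-c)^2\,\xi_j(\theta)^2\Bigr)^{1/2},
\]
so it is $\tau$--Lipschitz in $\theta$. By uniform approximation, the standard deviation of any statistic with values in $[-\tau,\tau]$ agrees almost everywhere with a $\tau$--Lipschitz function.

\paragraph{The strict inequality.}
Suppose that $R^\star(\tau)\leq r$. By Theorem~\ref{th:main}(ii), some model with information at most $1$ has a statistic $S$, with values in $[-\tau,\tau]$, whose risk is at most $r$ almost everywhere. By \eqref{eq:CR}, its bias $b$ has a Lipschitz version and
\begin{equation}\label{eq:ode}
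b^2+(1+b')^2\leq b^2+\Var_\theta(S)\leq r\,.
\end{equation}
Hence $|b|\leq\sqrt r$ and $(\Phi\circ b)'\geq1$. Since $\Phi$ takes its values in $[0,2\tau]$, this forces $b=b_0$, and both inequalities in \eqref{eq:ode} are equalities. As $\theta\uparrow\tau$, we have $b_0\to-\sqrt r$ and $b_0'\to-1$, so that
\[
\Var_\theta(S)=r-b_0(\theta)^2\sim2\sqrt r\,(\tau-\theta)\,.
\]
The square root of this function is not Lipschitz, a contradiction.

\paragraph{The exact value.}
The lower bound is the classic two-point argument. For a simple statistic, the curve $\xi$ extends to $[-\tau,\tau]$ and has length at most $\tau$. If the risk is at most $R$ almost everywhere, hence everywhere by continuity, then
\[
2\tau\cos\tau\leq\sum_j\bigl((\tau-a_j)+(a_j+\tau)\bigr)\,\xi_j(\tau)\,\xi_j(-\tau)\leq2\sqrt R\,.
\]
By uniform approximation, $R^\star(\tau)\geq\tau^2\cos^2\tau$.

Conversely, let $c=\tau\sin\tau$ and $\P_\theta(S=\pm c)=(1\pm\sin\theta)/2$. This model has Fisher information $1$, and the risk is $c^2+\theta^2(1-2c\sin\theta/\theta)$. The last factor increases with $|\theta|$, up to $1-2\sin^2\tau$, which is nonnegative when $\tau\leq\pi/4$. The risk is then at most $c^2+\tau^2(1-2\sin^2\tau)=\tau^2\cos^2\tau$. \qed

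\section{Multivariate case: a new second-order term}\label{sec:multi}

We keep the quadratic loss and take $J=n\cI$, as for a sample of size $n$.

\begin{assumption}\label{ass:smooth}
The set $\Theta$ is bounded and $\Q$ is well behaved. The functions $\cI$ and $\psi:\Theta\to\R^s$ are $C^\infty$ on a neighborhood of $\overline\Theta$, where $\cI$ is positive definite and $\nabla\psi$ has rank $s$.
\end{assumption}

\subsection{Statement}

We introduce
\[
C=\cI^{-1}\nabla\psi\,,\qquad\Sigma=\nabla\psi\tp\cI^{-1}\nabla\psi\,,\qquad\Omega=\Sigma^{-1},\qquad\eta=\frac{\dv(qC)}{q}\in\mathbb{L}^2(\Q)\,.
\]
Consider arrays $A=(A_{lij})_{l,i,j\leq s}$ that are symmetric in $(i,j)$, and let $A_l$ denote the matrix $(A_{lij})_{i,j}$. We equip them with the inner product
\[
\langle A,A'\rangle_\theta=\frac12\sum_{l=1}^s\Tr\bigl(A_l\,\Omega\,A'_l\,\Omega\bigr)\,.
\]
Let $D(\theta)$ be the array defined by $D_l=\sum_{k=1}^pC_{kl}\,\partial_k\Sigma$, and let
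\[
\kappa(\theta)=\min\bigl\{\norm{D(\theta)-T}_\theta^2\;:\;T\text{ symmetric in its three indices}\bigr\}\,.
\]

\begin{theorem}\label{th:second}
Under Assumption~\ref{ass:smooth}, as $n\to\infty$,
\[
V(\Q,n\cI)=\frac1n\int_\Theta\Tr\Sigma\,\d\Q-\frac1{n^2}\int_\Theta\norm{\eta}^2\,\d\Q+\frac1{n^2}\int_\Theta\kappa\,\d\Q+o\Bigl(\frac1{n^2}\Bigr),
\]
whereas
\[
O(\Q,n\cI)\leq\frac1n\int_\Theta\Tr\Sigma\,\d\Q-\frac1{n^2}\int_\Theta\norm{\eta}^2\,\d\Q+o\Bigl(\frac1{n^2}\Bigr).
\]
\end{theorem}

\paragraph{Comments.}
We have $\kappa=0$ when $s=1$. When $\psi(\theta)=\theta$, the array $D$ is the image of $-(\partial_k\cI_{ij})$ under the action of $\Sigma$ on each index. Hence $\kappa$ vanishes identically if and only if $\partial_k\cI_{ij}$ is fully symmetric, that is, if and only if $\cI$ is locally a Hessian matrix. This is the case for an exponential family in its mean parameter, where $D$ is the third cumulant.

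As an example, let $\theta=(\mu,v)$, $\psi(\theta)=\theta$ and $\cI=\operatorname{diag}(1/v,1/(2v^2))$, the information of $\cN(\mu,v)$. Then $D_1=0$ and $D_2=\operatorname{diag}(2v^2,8v^3)$, so that
\[
\kappa=\frac12\min_t\Bigl\{\frac{t^2}{v^3}+\frac{(2v^2-t)^2}{v^2}\Bigr\}=\frac{2v^2}{1+v}\,.
\]
Every model with this information incurs the corresponding extra risk.

Second-order terms of the same type are classic for a fixed smooth model, where they involve higher derivatives of the likelihood (\citealp{Le80}; \citealp{Am85}). Theorem~\ref{th:second} identifies the part that is forced by the Fisher information alone, and it assumes no higher derivatives of the model.

\subsection{Proof of Theorem~\ref{th:second}}

\subsubsection{Preparations}
Let $S$ be a simple statistic in a model with information at most $n\cI$. For a bounded $\R^s$--valued function $g(\theta,S)$ that is nice in $\theta$, with a $\Q$--integrable gradient, Lemma~\ref{lm:ibp} applied to the components of $Cg$ gives
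\begin{equation}\label{eq:ibpC}
\E\bigl[g\cdot(C\tp\Delta+\eta)\bigr]=-\E\bigl[\Tr(C\tp\nabla_\theta g)\bigr]\,.
\end{equation}
In particular, $\int\Tr(C\tp\nabla\beta)\,\d\Q=-\int\beta\cdot\eta\,\d\Q$ for $\beta\in C_c^\infty(\Theta;\R^s)$. For $m=\psi+\beta/n$, we thus have
\[
O_m=\frac1n\int_\Theta\Tr\Sigma\,\d\Q+\frac1{n^2}\int_\Theta\bigl(\norm{\beta}^2-2\beta\cdot\eta\bigr)\,\d\Q+\mathcal O(n^{-3})\,.
\]
Letting $\beta$ approach $\eta$ in $\mathbb{L}^2(\Q)$ proves the claim on $O$.

Next, let
\[
Z=\sqrt n\,\bigl(\psi(\theta)-S\bigr)\,,\qquad\rho=\sqrt n\,Z+C\tp\Delta+\eta\,.
\]
We expand $\E[\norm{\rho}^2]$, using \eqref{eq:ibpC} with $g=\psi-S$, the equality $\E_\theta[\Delta]=0$, and $C\tp\nabla\psi=C\tp\cI C=\Sigma$. This gives
\begin{equation}\label{eq:deficit}
n^2\,\E\bigl[\norm{S-\psi}^2\bigr]-n\int_\Theta\Tr\Sigma\,\d\Q+\int_\Theta\norm{\eta}^2\,\d\Q
=\E\bigl[\norm{\rho}^2\bigr]+\int_\Theta\Tr\bigl(C\tp(n\cI-\cI_S)C\bigr)\,\d\Q\,.
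\end{equation}
We must show that the infimum of the right-hand side tends to $\int\kappa\,\d\Q$.

Let $\nu_\theta$ be the density of $\cN(0,\Sigma(\theta))$, and let $\overline\E$ denote integration against $\nu_\theta(z)\,\d z\,\d\Q(\theta)$. With $y=\Omega z$, we associate with an array $A$ the vector field $G_A$ whose components are
\[
G_{A,l}(\theta,z)=\frac1{2\nu_\theta}\sum_{i,j}A_{lij}\,\partial_{z_i}\partial_{z_j}\nu_\theta=\frac12\sum_{i,j}A_{lij}\,(y_iy_j-\Omega_{ij})\,.
\]
The formula for Gaussian fourth moments and the heat equation give, respectively,
\begin{equation}\label{eq:gauss}
\int G_A\cdot G_{A'}\;\nu_\theta\,\d z=\langle A,A'\rangle_\theta\qquad\text{and}\qquad C\tp\nabla_\theta\log\nu_\theta=G_D\,.
\end{equation}
Write $D=T^\star+N$, where $T^\star$ is the orthogonal projection of $D$ on the fully symmetric arrays. Both $T^\star$ and $N$ are smooth near $\overline\Theta$, and $\kappa=\norm{N}_\theta^2=\langle N,D\rangle_\theta$.

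We use cutoffs $\zeta(\theta)\chi(z/R)$, where $\zeta\in C_c^\infty(\Theta)$ takes its values in $[0,1]$, and $\chi\in C_c^\infty(\R^s)$ is even and equals $1$ near $0$. \emph{Removing the cutoffs} means letting $R\to\infty$ and then $\zeta\uparrow1$.

\subsubsection{Upper bound}
Fix $\varepsilon>0$, a function $h\in C_c^\infty(\Theta\times\R^s)$ that is odd in $z$, and a symmetric $s\times s$ matrix $B(\theta)$, smooth near $\overline\Theta$, to be chosen below. Let $\nu_\theta^{(n)}$ be the centered Gaussian density with inverse covariance $\Omega_n=\Omega-B/n$. For large $n$, we define a model by observing $S=\psi(\theta)-Z/\sqrt n$, where $Z$ has the density
\[
\nu_\theta^{(n)}(z)\,\bigl(1+h(\theta,z)/\sqrt n\bigr)\,.
\]
This function is positive, and it integrates to $1$ because $h$ is odd.

Let $\Delta$ and $\cI_S$ now denote the usual score and Fisher information of this smooth model. Differentiation under the integral sign and the Cauchy--Schwarz inequality show that it has information at most $\cI_S$. The identity \eqref{eq:deficit} still holds. Indeed, $m=\E_\theta[S]$ is smooth near $\overline\Theta$ with $\E_\theta[\Delta\otimes S]=\nabla m$, and it suffices to apply \eqref{eq:ibpC} to $g=\psi-m$.

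Uniformly in $\theta$, the score satisfies
\[
\Delta=-\sqrt n\,\nabla\psi\,\Omega_nZ+U+n^{-1/2}\,W+\mathcal O(n^{-1})\bigl(1+\norm{Z}^2\bigr)\,,
\]
where $U=\nabla\psi\,\nabla_zh+\nabla_\theta\log\nu_\theta$ and $W=\nabla_\theta h-h\,\nabla\psi\,\nabla_zh$. Since $h$ is odd, $\E_\theta[Z\otimes Z]=\Omega_n^{-1}$. Since $U$ is even, $\cI_S$ has no term of order $\sqrt n$. We obtain
\[
\cI_S=n\,\nabla\psi\,\Omega_n\nabla\psi\tp+B_0+\mathcal O(n^{-1/2})\,,
\]
where
\[
B_0=\int\Bigl(U\otimes U-(\nabla\psi\,y)\otimes(hU+W)-(hU+W)\otimes(\nabla\psi\,y)\Bigr)\nu_\theta\,\d z
\]
is smooth near $\overline\Theta$ and does not depend on $B$. Therefore
\[
n\cI-\cI_S=n\Pi+B_1+\mathcal O(n^{-1/2})\,,\qquad\Pi=\cI-\nabla\psi\,\Omega\,\nabla\psi\tp,\qquad B_1=\nabla\psi\,B\,\nabla\psi\tp-B_0\,.
\]
The matrix $\cI^{-1/2}\Pi\,\cI^{-1/2}$ is an orthogonal projector of rank $p-s$, and $\Pi C=0$. Thus $\Pi\succcurlyeq0$, and its kernel is the range of $C$.

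We choose $B=\Omega\,(C\tp B_0C+\varepsilon\,\Id)\,\Omega$. Then $C\tp B_1C=\varepsilon\,\Id$, so $B_1$ is positive definite on the kernel of $\Pi$. By compactness of $\overline\Theta$ and of the unit sphere, $\cI_S\preccurlyeq n\cI$ on all of $\Theta$ for large $n$. The model therefore has information at most $n\cI$, and the last integral in \eqref{eq:deficit} tends to $s\varepsilon$.

Moreover, by \eqref{eq:gauss},
\[
\rho=\Sigma\nabla_zh+G_D+\eta+\mathcal O(n^{-1/2})\bigl(1+\norm{Z}^2\bigr)\,,
\]
so that $\E[\norm{\rho}^2]\to\overline\E\bigl[\norm{\Sigma\nabla_zh+G_D+\eta}^2\bigr]$. For $\beta\in C_c^\infty(\Theta;\R^s)$, take
\[
h=-\zeta(\theta)\,\chi(z/R)\Bigl(\frac16\sum_{l,i,j}T^\star_{lij}\,\bigl(y_ly_iy_j-3y_l\Omega_{ij}\bigr)+\beta\cdot y\Bigr).
\]
As $\Sigma\nabla_z=\nabla_y$, removing the cutoffs makes $\Sigma\nabla_zh$ converge to $-G_{T^\star}-\beta$ in mean square under $\overline\E$. Letting $\beta\to\eta$ and $\varepsilon\to0$, we conclude that the upper limit of the infimum in \eqref{eq:deficit} is at most $\overline\E[\norm{G_N}^2]=\int\kappa\,\d\Q$.

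\subsubsection{Lower bound}
For each $n$, choose a model with information at most $n\cI$ and a simple statistic with Bayes risk at most $V(\Q,n\cI)+n^{-3}$. Let $Z_n$ and $\rho_n$ be the associated variables. The last term of \eqref{eq:deficit} is nonnegative, so it suffices to show that $\liminf\E[\norm{\rho_n}^2]\geq\int\kappa\,\d\Q$. By the upper bound just proved, $Z_n$ and $\rho_n$ are bounded in $\mathbb{L}^2$.

For $g\in C_c^\infty(\Theta\times\R^s;\R^s)$, evaluated at $(\theta,Z_n)$, identity \eqref{eq:ibpC} and the chain rule give
\begin{equation}\label{eq:stein}
\E[g\cdot\rho_n]=\sqrt n\;\E\bigl[g\cdot Z_n-\Tr(\Sigma\nabla_zg)\bigr]-\E\bigl[\Tr(C\tp\nabla_\theta g)\bigr]\,.
\end{equation}
The laws of $(\theta,Z_n)$ are tight. Dividing \eqref{eq:stein} by $\sqrt n$ shows that any limit point $\pi$ satisfies Stein's equation $\Sigma\nabla_z\pi+z\pi=0$ in the sense of distributions. That is, $\nabla_z(\pi/\nu_\theta)=0$. As the first marginal of $\pi$ is $\Q$, the laws of $(\theta,Z_n)$ converge to $\nu_\theta(z)\,\d z\,\d\Q(\theta)$.

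We now pick $g$ so that the term of order $\sqrt n$ in \eqref{eq:stein} vanishes identically. With $F=\zeta(\theta)\chi(z/R)\nu_\theta(z)$, let
\[
g_k=\frac1{2\nu_\theta}\sum_{i,j}N_{kij}\,\partial_{z_i}\partial_{z_j}F\,.
\]
For each $x\in\R^s$, the array $N$ is orthogonal to the symmetric array $(\Sigma x)^{\otimes3}$. This means that the polynomial $\sum_{k,l,i,j}\Sigma_{kl}N_{kij}\,x_lx_ix_j$ is zero. Consequently,
\[
g\cdot z-\Tr(\Sigma\nabla_zg)=-\frac1{\nu_\theta}\sum_{k,l}\Sigma_{kl}\,\partial_{z_l}(\nu_\theta g_k)=-\frac1{2\nu_\theta}\sum_{k,l,i,j}\Sigma_{kl}N_{kij}\,\partial_{z_l}\partial_{z_i}\partial_{z_j}F=0\,.
\]
Also, $\int g\,\nu_\theta\,\d z=0$ for all $\theta$. Differentiating this equality in $\theta$ and using \eqref{eq:gauss}, we deduce from \eqref{eq:stein} that
\[
\E[g\cdot\rho_n]\longrightarrow-\overline\E\bigl[\Tr(C\tp\nabla_\theta g)\bigr]=\overline\E[g\cdot G_D]\,.
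\]
Since $\norm{\rho_n}^2\geq2g\cdot\rho_n-\norm{g}^2$, it follows that
\[
\liminf_{n\to\infty}\E\bigl[\norm{\rho_n}^2\bigr]\geq2\,\overline\E[g\cdot G_D]-\overline\E\bigl[\norm{g}^2\bigr]\,.
\]
When the cutoffs are removed, $g$ converges to $G_N$ in mean square under $\overline\E$. The right-hand side then tends to $\int\bigl(2\langle N,D\rangle_\theta-\norm{N}_\theta^2\bigr)\,\d\Q=\int\kappa\,\d\Q$. \qed

\section*{Appendix: Proof of Theorem~\ref{th:main}(iv)}

The models in (iv) have information at most $J$, by the computation leading to the Fact in Section~\ref{sec:comparison}. Their Bayes risks are therefore at least $V(\Q,J)$, which is finite here.

For the reverse inequality, start from the model of part (ii). By dominated convergence, or by density in $\mathbb{L}^2$ for the quadratic loss, there is a simple statistic with Bayes risk arbitrarily close to $V(\Q,J)$, whose values $a_1,\ldots,a_N$ make each $L(\cdot,a_j)$ $\Q$--integrable. Its probabilities $p_j$ have locally Lipschitz versions, since $J$ is locally bounded.

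\paragraph{Smoothing.}
Fix $\delta\in(0,1)$. There is a smooth $r:\Theta\to(0,+\infty)$ such that, for all $\theta\in\Theta$, $t\in(0,1]$, $\norm{z}\leq1$ and $u\in\R^p$, the point $\theta_z=\theta+t\,r(\theta)z$ lies in $\Theta$ and
\[
u_z\tp J(\theta_z)\,u_z\leq(1+\delta)\,u\tp J(\theta)\,u\,,\qquad\text{where}\quad u_z=u+t\bigl(u\cdot\nabla r(\theta)\bigr)z\,.
\]
Indeed, as $J$ is continuous and positive definite, these conditions hold once $r+\norm{\nabla r}$ is below a positive threshold that is uniform on compact sets. We may take $r=\sum_ic_i\chi_i$, with $(\chi_i)$ a locally finite smooth partition of unity with compact supports, and $c_i>0$ small enough.

Let $k$ be a smooth probability density supported in the unit ball, and let $\widetilde p_j(\theta)=\int p_j(\theta_z)\,k(z)\,\d z$. These functions are $C^\infty$, as is seen by taking $\theta_z$ as the variable of integration. They sum to $1$ and satisfy $u\cdot\nabla\widetilde p_j(\theta)=\int u_z\cdot\nabla p_j(\theta_z)\,k(z)\,\d z$. By the Cauchy--Schwarz inequality,
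\[
\sum_{j\,:\,\widetilde p_j>0}\frac{(u\cdot\nabla\widetilde p_j)^2}{\widetilde p_j}\leq\int u_z\tp J(\theta_z)\,u_z\;k(z)\,\d z\leq(1+\delta)\,u\tp Ju\,.
\]
The probabilities $(1-\delta)\widetilde p_j+\delta/N$ thus define a smooth positive model with Fisher information $\widetilde\cI\preccurlyeq(1-\delta^2)J$. By dominated convergence, the Bayes risk in this model tends to that of the simple statistic as $t\to0$ and then $\delta\to0$.

\paragraph{Matching the information.}
The field $J-\widetilde\cI$ is a $C^\infty$ Riemannian metric on $\Theta$. By the isometric embedding theorem of \citet{Na56}, there is a $C^\infty$ map $F$ from $\Theta$ to a Euclidean space such that $\nabla F\,\nabla F\tp=J-\widetilde\cI$. Add to the model an independent observation with law $\cN(F(\theta),\Id)$, which the statistic ignores. The product model has positive $C^\infty$ densities, is differentiable in quadratic mean everywhere, and has Fisher information $J$. The Bayes risk is unchanged. \qed

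\begin{thebibliography}{99}

\bibitem[Amari(1985)]{Am85}
Amari, S. (1985). \emph{Differential-Geometrical Methods in Statistics}. Springer.

\bibitem[Barankin(1949)]{Ba49}
Barankin, E.~W. (1949). Locally best unbiased estimates. \emph{Ann. Math. Statist.} 20, 477--501.

\bibitem[Benamou and Brenier(2000)]{BB00}
Benamou, J.-D. and Brenier, Y. (2000). A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem. \emph{Numer. Math.} 84, 375--393.

\bibitem[Ben-Haim and Eldar(2009)]{BE09}
Ben-Haim, Z. and Eldar, Y.~C. (2009). A lower bound on the Bayesian MSE based on the optimal bias function. \emph{IEEE Trans. Inform. Theory} 55, 5179--5196.

\bibitem[Bobrovsky et~al.(1987)]{BMZ87}
Bobrovsky, B.~Z., Mayer-Wolf, E. and Zakai, M. (1987). Some classes of global Cram\'er--Rao bounds. \emph{Ann. Statist.} 15, 1421--1438.

\bibitem[Borovkov and Sakhanenko(1980)]{BS80}
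Borovkov, A.~A. and Sakhanenko, A.~I. (1980). On estimates of the expected quadratic risk. \emph{Probab. Math. Statist.} 1, 185--195.

\bibitem[Brown and Gajek(1990)]{BG90}
Brown, L.~D. and Gajek, L. (1990). Information inequalities for the Bayes risk. \emph{Ann. Statist.} 18, 1578--1594.

\bibitem[Brown and Low(1991)]{BL91}
Brown, L.~D. and Low, M.~G. (1991). Information inequality bounds on the minimax risk (with an application to nonparametric regression). \emph{Ann. Statist.} 19, 329--337.

\bibitem[Chen and \"Ozg\"ur(2024)]{CO24}
Chen, W.-N. and \"Ozg\"ur, A. (2024). $L_q$ lower bounds on distributed estimation via Fisher information. In \emph{IEEE International Symposium on Information Theory}.

\bibitem[Efroimovich(1979)]{Ef79}
Efroimovich, S.~Yu. (1979). Information contained in a sequence of observations. \emph{Problems Inform. Transmission} 15.

\bibitem[Fan(1953)]{Fa53}
Fan, K. (1953). Minimax theorems. \emph{Proc. Nat. Acad. Sci. USA} 39, 42--47.

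\bibitem[Gassiat and Stoltz(2024)]{GS24}
Gassiat, E. and Stoltz, G. (2024). The van Trees inequality in the spirit of H\'ajek and Le Cam. arXiv:2402.06431.

\bibitem[Gill and Levit(1995)]{GL95}
Gill, R.~D. and Levit, B.~Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.

\bibitem[Huber(1981)]{Hu81}
Huber, P.~J. (1981). \emph{Robust Statistics}. Wiley.

\bibitem[Levit(1980)]{Le80}
Levit, B.~Y. (1980). On asymptotic minimax estimates of the second order. \emph{Theory Probab. Appl.} 25, 552--568.

\bibitem[Liero et~al.(2018)]{LMS18}
Liero, M., Mielke, A. and Savar\'e, G. (2018). Optimal entropy-transport problems and a new Hellinger--Kantorovich distance between positive measures. \emph{Invent. Math.} 211, 969--1117.

\bibitem[Nash(1956)]{Na56}
Nash, J. (1956). The imbedding problem for Riemannian manifolds. \emph{Ann. of Math.} 63, 20--63.

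\bibitem[Takatsu and Kuchibhotla(2024)]{TK24}
Takatsu, K. and Kuchibhotla, A.~K. (2024). Generalized van Trees inequality: local minimax bounds for non-smooth functionals and irregular statistical models. arXiv:2405.06437.

\bibitem[Tsang(2020)]{Ts20}
Tsang, M. (2020). Physics-inspired forms of the Bayesian Cram\'er--Rao bound. arXiv:2007.04849.

\bibitem[van Trees(1968)]{vT68}
van Trees, H.~L. (1968). \emph{Detection, Estimation, and Modulation Theory, Part I}. Wiley.

\bibitem[Warga(1972)]{Wa72}
Warga, J. (1972). \emph{Optimal Control of Differential and Functional Equations}. Academic Press.

\bibitem[Young(2026)]{Yo26}
Young, E.~H. (2026). The augmented van Trees inequality. arXiv:2603.04686.

\bibitem[Young and Westerberg(1971)]{YW71}
Young, T.~Y. and Westerberg, R.~A. (1971). Error bounds for stochastic estimation of signal parameters. \emph{IEEE Trans. Inform. Theory} 17, 549--557.

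\end{thebibliography}

\end{document}
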